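# Noiseless N-way signal splitting with the fewest photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many photons a quantum information tap must deliver to split a quadrature signal $N$ ways with a given total transfer coefficient $\mathcal T$. In the three-way parametric-amplifier tap of Liu, Li, Li and Ou, the deficit $N-\mathcal T$ falls as $1/\bar n$, where $\bar n$ is the photon number per output. We show that no Gaussian tap, and no tap that first homodynes its input, does better than $1/\bar n^{2}$. We then construct a non-Gaussian tap with exactly linear response and $N-\mathcal T=\exp[-\pi^3(\bar n+\tfrac12+o(1))^2/(4v)]$, where $v$ is the variance of the modulated input in shot-noise units. Among all devices and receivers with linear response, it is optimal to within a vanishing fraction of a photon. We also find the exact exponent when linearity is not required, and we treat cascading, loss and quantum non-demolition measurement.

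## 1. Introduction

An optical network has to deliver one signal to many users. The quantum state carrying the signal cannot be copied [1], but the signal-to-noise ratio (SNR) of one quadrature can be passed almost intact to several outputs. A device that does so is a quantum information tap. It is rated by the sum $\mathcal T$ of its output SNRs divided by the input SNR. A beam splitter with vacuum at its unused port gives $\mathcal T=1$, while an ideal $N$-way tap gives $\mathcal T=N$. Taps have been based on squeezed light at the unused port [2], phase-sensitive amplification [3], quantum non-demolition (QND) interactions [4], and amplifiers with entangled inputs [5, 6].

Liu, Li, Li and Ou [7] combined an entangled source with a parametric amplifier of amplitude gain $G=\sqrt{1+g^2}$. They obtained a three-way tap that can be cascaded, satisfies the QND criteria of Holland et al. [8], and reaches $\mathcal T=1+2g/G$. Like the other taps, it becomes ideal only as its outputs become infinitely bright. At its optimum setting, each amplified output has a quadrature variance of at least $1+4g^2/3$. It therefore carries at least $g^2/3-1/4$ photons, while $3-\mathcal T\ge 1/G^2$.

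In this paper we ask how bright the outputs really have to be. For a tap with linear response and $\mathcal T\ge N-\Delta$, we prove that the least mean photon number per output is

$$
\bar n_{\min}=\sqrt{\frac{4v}{\pi^3}\ln\frac1\Delta}-\frac12+o(1),\qquad \Delta\to0 . \tag{1}
$$

Here $N\ge2$ is fixed, and $v$ is the input variance, signal plus shot noise. By comparison, the scheme of Ref. [7] needs a photon number of order $\Delta^{-1}$, and the best Gaussian scheme needs one of order $\Delta^{-1/2}$.

Our construction samples the wavefunction of the input on a lattice. The exponential accuracy of such Nyquist–Shannon sampling is known from the digitization of bosonic fields [9], and protocols exist for transferring an oscillator state to qubits [10]. Lu et al. [11] showed that Fisher information can be broadcast by measuring and copying the outcome, with no constraint on energy. Quantum-to-classical rate-distortion theory [12] treats the compression of measurements on long blocks. To our knowledge, none of these works gives the photon cost of a tap, or a lower bound of the form (1).

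Section 2 defines the problem and bounds the conventional schemes. Section 3 constructs the sampling tap, and section 4 proves that it is optimal. Section 5 removes the assumption of linear response. Section 6 deals with cascading, loss and the QND criteria, and section 7 gives a summary and discussion.

## 2. Quantum information tapping with Gaussian devices or with homodyne detection of the input

Let $X=a+a^\dagger$ and $P$ be the input quadratures, with $[X,P]=2i$, and put $K=P/2$. As in Ref. [7], a real signal $x$ is carried by the coherent state of amplitude $x/2$. Its wavefunctions in the $X$ and $K$ representations are

$$
\psi_x(y)=(2\pi)^{-1/4}e^{-(y-x)^2/4},\qquad \hat\psi_x(k)=(2/\pi)^{1/4}e^{-k^2-ikx}. \tag{2}
$$

The input SNR is $x^2$. By the *band* of a function we mean the support of its Fourier transform in $k$.

A tap is any quantum channel from the input mode to $N\ge2$ output modes, one per port. The receiver at port $j$ makes an arbitrary measurement and reports a real number $Y_j$. The receivers have no other link to the tap.

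Except in section 5, we require a *linear response*: after scaling, $\langle Y_j\rangle_x=x$ for every real $x$. The ratio of output to input SNR is then $1/\mathrm{Var}_xY_j$. We rate each port by its worst case,

$$
\epsilon_j=\sup_x\mathrm{Var}_xY_j-1,\qquad \mathcal T_j=\frac1{1+\epsilon_j},\qquad \mathcal T=\sum_j\mathcal T_j , \tag{3}
$$

and take the added noises $\epsilon_j$ to be finite.

To count photons, we draw $x$ from a centered Gaussian of variance $\sigma^2\ge0$ and put $v=1+\sigma^2$. Averages without the subscript $x$ include this modulation. Port $j$ carries $\bar n_j$ photons on average. We write $\bar n$ and $\bar\epsilon$ for the averages of $\bar n_j$ and $\epsilon_j$ over the ports. The case $\sigma=0$ counts the photons emitted when there is no signal. Throughout, $\xi$ is a centered Gaussian variable of variance $v$, with density $\phi$. The parameters $N$ and $\sigma$ are fixed in all limits.

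We first express the added noise as a norm. By the Stinespring and Naimark dilations, the tap is an isometry $V$, and the $Y_j$ are self-adjoint operators on separate tensor factors. Factor $j$ contains the Fock space of port $j$. Define the noise operator [13]

$$
D_j=Y_jV-VX .
$$

Since $\partial_x\psi_x=\frac12(X-x)\psi_x$, differentiating $\langle Y_j\rangle_x=x$ gives

$$
\mathrm{Re}\,\big\langle (Y_j-x)V\psi_x,\;V(X-x)\psi_x\big\rangle=1 . \tag{4}
$$

The differentiation is legitimate because $\psi_x$ is differentiable in norm, and $Y_jV\psi_x$ is locally bounded and hence weakly continuous. Expanding the square of $D_j\psi_x=(Y_j-x)V\psi_x-V(X-x)\psi_x$, we find

$$
\|D_j\psi_x\|^2=\mathrm{Var}_xY_j-1\le\epsilon_j . \tag{5}
$$

In particular, $\mathcal T_j\le1$.

Now suppose that each readout is a scaled homodyne current, $Y_j=X_j/A_j+\text{const}$, while the channel is arbitrary. Let $\bar Y$ be the average of the readouts, and put $\delta_j^2=\langle(Y_j-\bar Y)^2\rangle$. The vectors $(Y_j-\bar Y)V\psi_x$ are the vectors $D_j\psi_x$ minus their average, so Eq. (5) gives $\sum_j\delta_j^2\le N\bar\epsilon$.

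We also have $\mathrm{Var}\,X_j\ge vA_j^2$ and $[Y_j-\bar Y,P_j]=2i(1-1/N)/A_j$. The uncertainty relation therefore gives

$$
4\bar n_j+2\ge \mathrm{Var}\,X_j+\mathrm{Var}\,P_j\ge vA_j^2+\frac{(1-1/N)^2}{A_j^2\delta_j^2}\ge\frac{2(1-1/N)\sqrt v}{\delta_j}.
$$

Averaging over $j$ and using convexity, we obtain

$$
\bar\epsilon\ \ge\ \Big(1-\frac1N\Big)^2\frac{v}{(2\bar n+1)^2}. \tag{6}
$$

This bound also holds for every Gaussian channel with arbitrary receivers. Each port then carries a Gaussian state with fixed covariance and a mean that is affine in $x$. For such a family, a scaled homodyne current attains the quantum Cramér–Rao bound [14], so no other readout has less noise.

The bound is asymptotically tight. Amplify $X$ noiselessly, and send it into a balanced $N$-port splitter whose other inputs are equally squeezed vacua, as in the networks of van Loock and Braunstein [15]. With overall gain $A$ and added noise $\epsilon$, the output variances are $A^2(v+\epsilon)$ and $A^{-2}[N^{-2}+(1-1/N)^2/\epsilon]$. For the best $A$, their product equals $(2\bar n+1)^2$.

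The other conventional approach is to homodyne the input and then encode the result in any way, analog or digital. The result has the law of $\xi$, and Eq. (5) becomes $\langle(Y_j-\xi)^2\rangle\le\epsilon_j$. We combine the Gaussian rate-distortion function with the Holevo bound for one mode, as in Ref. [16]:

$$
\tfrac12\ln\frac v{\epsilon_j}\le I(\xi;Y_j)\le(\bar n_j+1)\ln(\bar n_j+1)-\bar n_j\ln\bar n_j\le1+\ln(\bar n_j+\tfrac12).
$$

By convexity, every such tap obeys

$$
\bar\epsilon\ \ge\ \frac4{e^2}\,\frac{v}{(2\bar n+1)^2}. \tag{7}
$$

Both approaches are thus limited to an inverse-square law.

## 3. N-way signal splitting by sampling the wavefunction

Rounding a homodyne result to a fine lattice of spacing $h$ adds a noise of about $h^2/12$. We now describe a measurement whose outcomes lie on a lattice but which has no such rounding noise.

Choose $B>0$ and $0<w\le B$, and put

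$$
h=\pi/B,\qquad y_l=h\,(l+\tfrac14),\quad l\in\mathbb Z .
$$

Define the window

$$
\chi(k)=\begin{cases}1,&|k|\le B-w,\\ \cos\dfrac{\pi(|k|-B+w)}{2w},&B-w\le|k|\le B,\\ 0,&|k|\ge B,\end{cases}
$$

and its translates $\chi_r(k)=\chi(k-r(2B-w))$ for $r\in\mathbb Z$. Where two neighboring windows overlap, they are the cosine and sine of the same angle. Hence $\sum_r\chi_r^2=1$ and $\sum_r\chi_r\chi_r'=0$. The function $W=\sum_r\chi_r'^2$ equals $\pi^2/(4w^2)$ on the overlaps and vanishes elsewhere.

For an input wavefunction $f$, let $f_r=\chi_r(K)f$. The measurement returns $(r,l)$ with probability

$$
p(r,l)=h\,|f_r(y_l)|^2 . \tag{8}
$$

If the bands of $u_1,u_2\in L^2$ lie in a common interval of length $2B$, Parseval's identity for Fourier series gives

$$
h\sum_l\overline{u_1(y_l)}\,u_2(y_l)=\langle u_1,u_2\rangle . \tag{9}
$$

Thus $\sum_{r,l}p(r,l)=\sum_r\|f_r\|^2=\|f\|^2$, and Eq. (8) defines a positive operator-valued measure with rank-one elements. Its vectors form a tight frame of the type introduced by Daubechies, Grossmann and Meyer [17].

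On outcome $(r,l)$, the tap sends to every port the number state $|n\rangle$ with

$$
n=\frac{2|y_l|}h-\frac12=\begin{cases}2l,&l\ge0,\\-2l-1,&l<0.\end{cases} \tag{10}
$$

This labeling is one-to-one. Each receiver counts photons and reports $Y=y_l$. No outcome is discarded.

To find the signal and the noise, let $f$ be any state with $Xf\in L^2$. Then

$$
Xf_r=\chi_r(K)Xf+i\chi_r'(K)f ,
$$

and the band of $Xf_r$ lies in the support of $\chi_r$. Applying Eq. (9) to $f_r$ and $Xf_r$ gives $\langle Y\rangle=\sum_r\langle f_r,Xf_r\rangle$ and $\langle Y^2\rangle=\sum_r\|Xf_r\|^2$. The cross terms cancel because $\sum_r\chi_r\chi_r'=0$, as in the IMS localization formula [18]. We are left with

$$
\langle Y\rangle=\langle X\rangle,\qquad \langle Y^2\rangle=\langle X^2\rangle+\langle W(K)\rangle . \tag{11}
$$

The response is therefore exactly linear for an arbitrary input state. The added noise does not change when the input is displaced along $X$.

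For the states (2), $K$ is a centered Gaussian of variance $1/4$, and $W$ vanishes for $|k|<B-w$. The Gaussian tail bound gives

$$
\mathcal T=\frac N{1+\epsilon},\qquad \epsilon\le\frac{\pi^2}{4w^2}\,\frac{e^{-2(B-w)^2}}{\sqrt{2\pi}\,(B-w)} . \tag{12}
$$

Equations (10) and (11) and the Cauchy–Schwarz inequality give

$$
\bar n=\frac{2B}\pi\langle|Y|\rangle-\frac12\le\frac{2B}\pi\sqrt{v+\epsilon}-\frac12 . \tag{13}
$$

The improvement is large even at very small photon numbers. Take $N=3$, $\sigma=0$, $B=\pi$ and $w=1/6$. Then Eq. (12) gives $\epsilon<2.5\times10^{-7}$ for every signal value, so $\mathcal T>3-7.5\times10^{-7}$. The closed-form bounds above give the following photon numbers for this accuracy.

| Three-way tap | Photons per port |
|---|---|
| Ref. [7] at its optimum setting (amplified ports) | more than $4\times10^5$ |
| Any tap that homodynes its input, Eq. (7) | at least 735 |
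| Any Gaussian tap, Eq. (6) | at least 666 |
| Sampling tap, Eq. (13) | fewer than 1.51 |

For large $B$ we take $w=1/B$, so that $\epsilon=O(Be^{-2B^2})$, and we evaluate $\langle|Y|\rangle$ more precisely. By Fourier inversion, $\chi_0(K)\psi_x$ differs from $\psi_x$ by $O(e^{-B^2})$, uniformly in $x$ and $y$. The outcomes with $r\ne0$ have total probability $O(e^{-2B^2})$. Hence

$$
\Pr(Y=y_l)=h\phi(y_l)+O(e^{-B^2})
$$

uniformly in $l$. We use this estimate for the $O(B^3)$ points with $|y_l|\le B^2$. The other points contribute at most $\langle Y^2\rangle/B^2$ to $\langle|Y|\rangle$.

The values $|y_l|$ are $(n+\frac12)h/2$ for $n\ge0$, so the resulting sum is a midpoint rule for $2\int_0^\infty y\phi(y)\,dy$. It follows that $\langle|Y|\rangle=\sqrt{2v/\pi}+O(B^{-2})$, and

$$
\bar n=\frac{2B}\pi\sqrt{\frac{2v}\pi}-\frac12+O(B^{-1}). \tag{14}
$$

We can make $N\epsilon\le\Delta$ with $B=\sqrt{\frac12\ln(1/\Delta)}+o(1)$. The sampling tap therefore attains the right-hand side of Eq. (1).

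## 4. The minimum photon number of a tap with linear response

We now show that no device and no receivers can do better. First we show that, when two ports agree, different readings occupy nearly orthogonal states of each port. Then we show that a low-noise readout must spread over many different readings. We will use the elementary inequality

$$
\|\Phi_1\|^2\le\|\Phi_2\|^2+2\|\Phi_1-\Phi_2\|\qquad\text{for }\|\Phi_1\|\le1 . \tag{15}
$$

**Readings and photon numbers.** This step does not use linearity. Let $\delta^2=\langle(Y_1-Y_2)^2\rangle$, and divide the real line into bins of width $d$. For a uniformly random offset of the bins, $Y_1$ and $Y_2$ fall in different bins with probability at most $\delta/d$. Fix an offset for which this bound holds.

Let $E_i$ and $F_i$ be the spectral projectors of $Y_1$ and $Y_2$ for bin $i$. Let $\Psi$ purify the averaged output state, and put $\Psi'=\sum_iE_iF_i\Psi$. Then $\|\Psi-\Psi'\|^2\le\delta/d$.

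Let $\Pi$ be the rank-$m$ projector onto the number states $0,\dots,m-1$ of port 1. The $F_i$ are mutually orthogonal and commute with $\Pi$, so

$$
\|\Pi\Psi'\|^2=\sum_i\|\Pi E_iF_i\Psi\|^2\le\sum_i\|\Pi E_i\|^2\,\|E_i\Psi\|^2 .
$$

Each weight $\|\Pi E_i\|^2$ is at most 1. The weights sum to at most $\sum_i\mathrm{tr}(\Pi E_i)=m$, where the trace is over factor 1. The right-hand side is thus at most the total probability of the $m$ most likely bins. By Eq. (15),

$$
\Pr(n_1<m)\le\sup_S\Pr(Y_1\in S)+2\sqrt{\delta/d}, \tag{16}
$$

where $S$ ranges over unions of $m$ intervals of length $d$.

Suppose that, for some small $h$, we can show

$$
\Pr(n_1<m)\le\Pr(|\xi|\le mh/2)+\zeta\qquad\text{for all } m\le M=\lceil h^{-1}\ln(1/h)\rceil . \tag{17}
$$

The function $t\mapsto\Pr(|\xi|>t)$ is convex for $t\ge0$, so the trapezoid rule overestimates its integral $\sqrt{2v/\pi}$. This means that

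$$
\sum_{m\ge1}\Pr(|\xi|>mh/2)\ge\frac2h\sqrt{\frac{2v}\pi}-\frac12 .
$$

The terms with $m>M$ sum to $o(1)$ as $h\to0$. Since $\bar n_1=\sum_{m\ge1}\Pr(n_1\ge m)$, Eq. (17) implies

$$
\bar n_1\ge\frac2h\sqrt{\frac{2v}\pi}-\frac12-M\zeta-o(1). \tag{18}
$$

**The readout acts like $X$ within a band.** Consider any tap with linear response and $\mathcal T\ge N-\Delta$, with $\Delta$ small. Since every $\mathcal T_j\le1$, we have $\epsilon_j\le2\Delta$ for all $j$. Define $B$ by

$$
2\Delta=B^{-16}e^{-2B^2},\qquad\text{so that}\qquad B=\sqrt{\tfrac12\ln(1/\Delta)}+o(1). \tag{19}
$$

Write $Y=Y_1$ and $D=D_1$. The constants in the estimates below do not depend on the tap.

Let $f$ be a Schwartz function with band in $[-B,B]$. It is a superposition $f=\int\omega(x)\psi_x\,dx$, where $\hat\omega(k)$ is a fixed multiple of $e^{k^2}\hat f(k)$. The Cauchy–Schwarz inequality and Plancherel's theorem give

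$$
\int|\omega|\le\sqrt\pi\,\big(\|\hat\omega\|^2+\|\hat\omega'\|^2\big)^{1/2}=O(Be^{B^2})\,(\|f\|+\|Xf\|).
$$

We may apply $D$ under the integral, because $\omega$ is a Schwartz function, $\|YV\psi_x\|=O(1+|x|)$, and $Y$ is closed. Equations (5) and (19) then give

$$
\|Df\|=O(B^{-7})\,(\|f\|+\|Xf\|). \tag{20}
$$

Fix a function $\varphi_0$ with $\varphi_0(0)=1$ whose Fourier transform is smooth, nonnegative and supported in $[-1,1]$. Put $\varphi(y)=\varphi_0(y/B^2)$. Then

$$
|\varphi|\le1,\qquad |\varphi(y)-1|\le|y|/B^2,\qquad \|\varphi\|=O(B),\qquad \|X\varphi\|=O(B^3).
$$

Set $b=B-B^{-2}$. For $|s|\le b$, the band of $e^{isX}\varphi$ lies in $[-B,B]$, and

$$
\frac d{ds}\,e^{-isY}Ve^{isX}\varphi=-i\,e^{-isY}De^{isX}\varphi .
$$

Integrating and using Eq. (20), we find $\|e^{isY}V\varphi-Ve^{isX}\varphi\|=O(B^{-3})$ for $|s|\le b$. For any function $u(y)=\int\tilde u(s)e^{isy}ds$ with integrable $\tilde u$, it follows that

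$$
\|u(Y)V\varphi-V(u\varphi)\|\le O(B^{-3})\int_{|s|\le b}|\tilde u|+2\|\varphi\|\int_{|s|>b}|\tilde u| . \tag{21}
$$

Let $\mu$ be the spectral measure of $Y$ in the unnormalized vector $V\varphi$. We apply Eq. (21) in two ways.

First, let $u\in L^2$ have its band in $[-b,b]$. Then $\int|\tilde u|\le\sqrt{b/\pi}\,\|u\|$ and $\|u\varphi\|\le\|u\|$, so

$$
\int|u|^2d\mu\le\big(1+O(B^{-2})\big)\|u\|^2 . \tag{22}
$$

Second, take $u=\psi_x$. The right-hand side of Eq. (21) is $O(B^{-3})$ uniformly in $x$, and $\|\psi_x\varphi-\psi_x\|\le B^{-2}\sqrt{1+x^2}$. Thus $V\psi_x$ lies within $O(B^{-2})\sqrt{1+x^2}$ of $\psi_x(Y)V\varphi$. Apply the spectral projector of any Borel set $S$ to both vectors, use Eq. (15), and average over $x$. The average of $\psi_x^2$ is $\phi$, so

$$
\Pr(Y\in S)\le\int_S\phi\,d\mu+O(B^{-2}). \tag{23}
$$

**The readout cannot be concentrated.** Put $h=\pi/b$ and $d=B^{-2}$, and let $S$ be a union of $m$ intervals of length $d$. The function

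$$
u(y)=\frac{\sin b(y-y_0)}{b(y-y_0)}
$$

has band $[-b,b]$ and $\|u\|^2=h$. It satisfies $u^2\ge1-O(B^{-2})$ on the interval of length $d$ centered at $y_0$. Applying Eq. (22) to each interval gives $\mu(S)\le mh\,(1+O(B^{-2}))$.

Next, fix an even Schwartz function $u_0$ of unit norm with band in $[-1,1]$. Define the probability density $\kappa(y)=b|u_0(by)|^2$ and the function

$$
F(y)=\int_S\kappa(y-y')\,d\mu(y').
$$

By Eq. (22), $0\le F\le1+O(B^{-2})$, and clearly $\int F=\mu(S)$. The density $\kappa$ has mean zero and variance $O(B^{-2})$, so $\phi*\kappa=\phi+O(B^{-2})$ uniformly. Therefore

$$
\int_S\phi\,d\mu\le\int F\phi+O(B^{-2})\,\mu(S).
$$

Among functions with values in $[0,1]$ and integral at most $mh$, the indicator of $[-mh/2,mh/2]$ has the largest integral against $\phi$. This is the bathtub principle. Together with Eq. (23), it gives

$$
\Pr(Y\in S)\le\Pr(|\xi|\le mh/2)+O\big(B^{-2}(1+mh)\big). \tag{24}
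$$

Finally, Eq. (5) gives $\delta\le2\sqrt{2\Delta}$, so the last term of Eq. (16) is exponentially small. Equation (17) therefore holds with $\zeta=O(B^{-2}\ln B)$, and $M\zeta\to0$. Substituting $h=\pi/b$ and Eq. (19) into Eq. (18) gives the lower bound in Eq. (1). The argument applies to each port. Together with section 3, it proves our main result.

> **Result 1.** Fix $N\ge2$ and $\sigma\ge0$. Over all taps with linear response and $\mathcal T\ge N-\Delta$, the infimum of the mean photon number per port is
> $$\sqrt{\frac{4v}{\pi^3}\ln\frac1\Delta}-\frac12+o(1)\qquad(\Delta\to0).$$
> The lower bound holds for every port separately, and the sampling tap attains it up to $o(1)$.

## 5. Quantum information tapping without linear response

A tap designed for one known modulation depth $\sigma>0$ need not be linear. For an arbitrary readout of finite variance, let $C_j$ be the correlation coefficient of $Y_j$ and $x$. The output SNR is $C_j^2/(1-C_j^2)$ and the input SNR is $\sigma^2$. In this section $\mathcal T_j$ denotes their ratio. It agrees with Eq. (3) for a linear tap with signal-independent noise.

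Let $\rho$ be the averaged input state, and put $\beta=\sigma^2/v$. From Eq. (2),

$$
\psi_x(y)\psi_x(y')=(2\pi)^{-1/2}e^{-(\bar y-x)^2/2}e^{-(y-y')^2/8},\qquad \bar y=\frac{y+y'}2 .
$$

Gaussian integration shows that the average of $x|\psi_x\rangle\langle\psi_x|$ is $\beta(X\rho+\rho X)/2$. Expanding the squares then gives Personick's identity [19],

$$
\langle(\beta Y_j-x)^2\rangle=\beta+\beta^2\mathcal E_j,\qquad \mathcal E_j=\|D_j\rho^{1/2}\|_{\rm HS}^2 ,
$$

where HS denotes the Hilbert–Schmidt norm. The minimum of the left-hand side over affine rescalings of $Y_j$ is $\sigma^2/(1+\sigma^2\mathcal T_j)$. With this best scaling, $\mathcal E_j=v(1-\mathcal T_j)/(1+\sigma^2\mathcal T_j)$, so

$$
1-\mathcal T_j\le\mathcal E_j\le v(1-\mathcal T_j). \tag{25}
$$

The state $\rho$ is a thermal state of the squeezed mode $c$ defined by $X=v^{1/4}(c+c^\dagger)$ and $P=-iv^{-1/4}(c-c^\dagger)$. In the number basis of this mode,

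$$
\mathcal E_j=(1-q)\sum_{n\ge0}q^n\|D_j|n\rangle\|^2,\qquad q=\frac{\sqrt v-1}{\sqrt v+1}. \tag{26}
$$

Let $Q$ project onto the first $J$ of these number states.

**Construction.** Measure $Y=QXQ$ on the input. This is the Gauss–Hermite analogue of sampling. The operator $Y-X$ annihilates $|n\rangle$ for $n\le J-2$, and otherwise $\|(Y-X)|n\rangle\|^2\le\sqrt v\,(2n+1)$. Hence $1-\mathcal T_j=O(Jq^J)$ for any port that receives the outcome.

The outcomes are $0$ and the zeros of the Hermite polynomial $\mathrm{He}_J$ multiplied by $v^{1/4}$. The function $u(t)=e^{-t^2/4}\mathrm{He}_J(t)$ solves $u''+(J+\frac12-t^2/4)u=0$. By Sturm's comparison theorem [20], the scaled zeros are at least $h=\pi v^{1/4}/\sqrt{J+1/2}$ apart.

Number the outcomes by increasing $|Y|$, and send the corresponding number state to every port. Its photon number is at most $2|Y|/h+1$. As $J\to\infty$, $QXQ$ converges to $X$ on a core, and hence in the strong resolvent sense. The second moments of $Y$ stay bounded, so $\langle|Y|\rangle\to\sqrt{2v/\pi}$. Thus

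$$
\bar n^2\le(1+o(1))\,\frac{8\sqrt v\,J}{\pi^3}, \tag{27}
$$

and $\mathcal T\ge N-\Delta$ holds with $J=(1+o(1))\ln(1/\Delta)/\ln(1/q)$.

**Lower bound.** Take any tap with $\mathcal T\ge N-\Delta$. By Eq. (25), we may assume $\mathcal E_j\le v\Delta$ for all $j$. Again write $Y=Y_1$ and $D=D_1$. Fix $0<\theta<1$ and set

$$
J=\Big\lfloor(1-\theta)\frac{\ln(1/\Delta)}{\ln(1/q)}\Big\rfloor,\qquad b=(1-\theta)\frac{\sqrt J}{v^{1/4}},\qquad h=\frac\pi b .
$$

Call a quantity *negligible* if it is exponentially small in $J$. By Eq. (26), $\|DQ\|^2=O(\Delta^\theta)$ is negligible.

Write $\rho$ as a Gaussian mixture of coherent states $|z\rangle$ of the mode $c$. Except with negligible probability, $|z|\le\theta\sqrt J/2$. For such $z$ and for $|s|\le b$, the state $e^{isX}|z\rangle$ is coherent with amplitude at most $(1-\theta/2)\sqrt J$. By the Poisson tail bound, its component with $n\ge J-1$ is negligible. Now

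$$
\frac d{ds}\,e^{-isY}VQe^{isX}|z\rangle=-ie^{-isY}\big(DQ+V[X,Q]\big)e^{isX}|z\rangle .
$$

The commutator has norm $v^{1/4}\sqrt J$ and acts only on the levels $J-1$ and $J$. The derivative is therefore negligible, and so is $e^{isY}V|z\rangle-Ve^{isX}|z\rangle$. Consequently, for every $u(y)=\int_{-b}^b\tilde u(s)e^{isy}ds$ with $\int|\tilde u|\le1$,

$$
\langle|u(Y)|^2\rangle=\int|u|^2\phi+\text{negligible}, \tag{28}
$$

uniformly in $u$.

Let $S$ be a union of $m\le J$ intervals of length $d=J^{-2}$, with distinct centers $t_i$. Consider the unit vectors $\gamma_y(s)=(2b)^{-1/2}e^{isy}$ in $L^2(-b,b)$. Choose an orthonormal basis $f_1,\dots,f_m$ for the span of the $\gamma_{t_i}$, and put

$$
F(y)=\sum_i|\langle f_i,\gamma_y\rangle|^2 .
$$

Then $0\le F\le1$, and $\int F=mh$ by Plancherel's theorem. On the $i$th interval, $F(y)\ge|\langle\gamma_{t_i},\gamma_y\rangle|^2\ge1-O(J^{-3})$. Equation (28) applies to each term of $F$, so the bathtub principle gives

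$$
\Pr(Y\in S)\le\Pr(|\xi|\le mh/2)+O(J^{-3}).
$$

Since $\delta\le2\sqrt{v\Delta}$ is negligible, Eqs. (16)–(18) yield $\bar n_1^2\ge(1-o(1))(1-\theta)^2\,8\sqrt v\,J/\pi^3$. Letting $\theta\to0$ matches the construction.

> **Result 2.** Fix $N\ge2$ and $\sigma>0$. Over all taps with $\mathcal T\ge N-\Delta$, linear or not, the infimum of the mean photon number per port is
> $$(1+o(1))\sqrt{\frac{8\sqrt v\,\ln(1/\Delta)}{\pi^3\ln[(\sqrt v+1)/(\sqrt v-1)]}}\qquad(\Delta\to0).$$

Giving up linearity thus changes only the coefficient of $\sqrt{\ln(1/\Delta)}$. The ratio of the two coefficients tends to 1 for deep modulation, $v\to\infty$.

## 6. The sampling tap in a network and as a QND device

The outputs of the sampling tap are orthogonal number states, so any node can copy them without error. In a lossless bus or tree of any depth, every user therefore has the transfer coefficient $1/(1+\epsilon)$ and the photon number (13). Cascading adds no noise.

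Number states are fragile under loss. For links of transmissivity $\eta>0$, including the detector efficiency, we keep the measurement (8) but send coherent states with mean quadrature $AY$. Each receiver homodynes, divides by $A\sqrt\eta$, and rounds to the nearest $y_l$. Before rounding, the error is a centered Gaussian $Z$ of variance $1/(\eta A^2)$. After rounding, it is still symmetric and independent of $Y$, so the response stays exactly linear. Its variance is

$$
h^2\sum_{i\ge1}(2i-1)\Pr\big(|Z|>(i-\tfrac12)h\big)\le h^2\sum_{i\ge1}(2i-1)e^{-(2i-1)^2\lambda}\le2h^2e^{-\lambda}
$$

for $\lambda=\eta A^2h^2/8\ge1$. Choose $\lambda=2B^2$ and $w=1/B$. The total added noise is then $O(Be^{-2B^2})$, and the launched photon number is

$$
\bar n=\frac{A^2(v+\epsilon)}4=\frac{4B^4(v+\epsilon)}{\pi^2\eta}.
$$

Eliminating $B$ gives

$$
N-\mathcal T\le\exp\!\big[-(\pi-o(1))\sqrt{\eta\bar n/v}\,\big]. \tag{29}
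$$

At any fixed loss, the deficit still falls faster than every power of $\bar n$. The links carry only laser light, and the receivers need only homodyne detection and rounding.

Finally, one port can carry an analog field at the input signal level, as in Ref. [7]. For this port, the tap prepares a squeezed state with mean $Y$ and variance $S_0<1$. By Eq. (4), the symmetrized covariance of the input quadrature with $X_{\rm out}$, and with each readout, equals 1. The three quantities of Holland et al. [8] are then

$$
C^2_{X,X_{\rm out}}=\frac1{1+\epsilon+S_0},\qquad C^2_{X,Y_j}=\frac1{1+\epsilon},\qquad \mathrm{Var}(X_{\rm out}\mid Y_j)=S_0 . \tag{30}
$$

They approach the ideal QND values $1$, $1$ and $0$ as $\epsilon,S_0\to0$, for any number of readouts. The analog port costs about $1/(4S_0)$ photons, while the readouts keep the cost (14). The readouts are identical, so a second one does not reduce the conditional variance further. The strict sequential criterion used in Ref. [7] is therefore not met.

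## 7. Summary and discussion

We have found the photon cost of splitting a quadrature signal $N$ ways. Reaching $\mathcal T=N-\Delta$ takes of order $\Delta^{-1}$ photons per port in the three-way scheme of Ref. [7], and of order $\Delta^{-1/2}$ in the best Gaussian scheme. The true minimum is of order $\sqrt{\ln(1/\Delta)}$. We determined it up to $o(1)$ photons for linear response, and to leading order for arbitrary response.

The saving comes from measuring the lattice value directly. A coherent state is almost confined to a finite band of $K$. Within that band, samples of the wavefunction reproduce the mean and variance of $X$ exactly. Homodyne detection destroys the coherence that makes this possible, and by Eq. (7) no later encoding can recover the advantage.

The results count photons in the outputs, with one mode per port. They do not count energy used inside the device, such as an amplifier pump. We have specified the sampling tap as a measurement followed by state preparation, and have not given an optical layout for it. The oscillator-to-qubit converters of Ref. [10] are a natural starting point for an implementation. Under loss, Eq. (29) is only an achievable bound, and the optimal law remains open.
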